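\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\def\mZ{\mathbb{Z}}
\def\mC{\mathbb{C}}
\def\mQ{\mathbb{Q}}
\def\bF{\mathbf{F}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\be{\mathbf{e}}
\def\bone{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\wh{\widehat}
\def\eps{\varepsilon}

\begin{document}
\title{\bf Rounded-off planar rotations on the integer lattice:\\ eventual periodicity of most trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rounded-off planar rotation turns a point of $\mZ^2$ through a fixed angle and moves it to the nearest lattice point. It has been asked since the 1990s whether its trajectories are bounded or, equivalently, eventually periodic. We prove this for most trajectories and a dense set of angles. For all but a vanishing proportion of the angles $2\pi p/q$ with a large prime denominator $q$, the trajectory closes a cycle within $q\lceil\ln^6q\rceil$ steps, unless its initial point lies in a set of upper frequency at most $q^{-\ln q}$. The time bound is sharp up to the logarithmic factor. As an application, for a residual set of irrational angles, the points with eventually periodic trajectories have upper density one. The proof shows that a trajectory coalesces with its own past. It combines a recurrence estimate for the difference of two trajectories with a central limit theorem for a trajectory conditioned on its earlier part.
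\end{abstract}

\tableofcontents

\section{Introduction}

A computer which iterates a planar rotation in fixed-point arithmetic actually iterates the map
\begin{equation}\label{T}
 T(x):=R(\zeta x),\qquad \zeta:=\mathrm e^{i\theta},
\end{equation}
of the lattice $\mZ^2=\mZ[i]$, where $R$ rounds both coordinates to the nearest integer. The exact rotation keeps every point on a circle. The problem on rounded-off planar rotations \cite{KKPV,V} asks whether the trajectories of $T$ are at least bounded. Equivalently, it asks whether
$$
 \cN(x):=\#\{T^t(x):\ t\ge0\}
$$
is finite, in which case the trajectory is eventually periodic. On the basis of experiments, Baier et al.\ \cite{B} conjecture that this is so for every angle and every initial point.

The existing theory of (\ref{T}) fixes the number of steps first and then averages over the lattice. In this setting Vladimirov \cite{V} proved that, for a nonresonant angle, the quantization errors are independent and uniformly distributed with respect to the spatial frequency $\bF$, and deduced a functional central limit theorem. The loss of invertibility was studied in \cite{G1,G2,HP,V}. None of these results excludes that almost all trajectories escape to infinity. More is known about a different, invertible discretization, $(x,y)\mapsto(y,-x-\lfloor\lambda y\rfloor)$. All its orbits are periodic for eleven values of $\lambda$ (see \cite{ABPS} and also \cite{KLV}), and it has infinitely many periodic orbits whenever $|\lambda|<2$ \cite{AP}. Those proofs use renormalization or time-reversal symmetry. We know of no earlier theorem which makes most trajectories of (\ref{T}) bounded for infinitely many angles, or for a single irrational multiple of $\pi$.

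Our main result is that, as $q$ tends to infinity through the primes, all but $o(q)$ of the angles $\theta=2\pi p/q$ satisfy
\begin{equation}\label{intro}
 \bF^*\big\{x\in\mZ^2:\ \cN(x)>q\lceil\ln^6q\rceil\big\}\le q^{-\ln q},
\end{equation}
where $\bF^*$ is the upper frequency. It follows that, for a residual set of irrational angles, the points with bounded trajectories have upper density one. The conjecture that \emph{every} trajectory is bounded remains open, and our method says nothing about Lebesgue-typical angles.

The paper is organized as follows. Section~\ref{S2} passes to a probabilistic description. Call $q$ consecutive steps a \emph{lap}. After a lap, the trajectory returns to a distance of order $\sqrt q$ from its starting point. All but two of the errors of the first lap are independent, and they determine the dynamics near that lap. Later laps are thus paths of one and the same sequence of independent random maps.

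Section~\ref{S3} studies the difference of two such paths. It is a Markov chain with degenerate quasiperiodic transition probabilities. Under a Diophantine condition, we show that it is close enough to a planar random walk for two paths to coalesce with a logarithmic probability.

This suggests that some lap soon merges with an earlier one. However, the laps are not independent trials: they use the same maps, and each starts where its predecessor ended. Section~\ref{S4} overcomes this difficulty. It shows that a new path is still diffusive, and still has a chance to coalesce, when it is conditioned on many earlier paths. The exceptional histories are so improbable that all choices of starting points can be treated at once.

Section~\ref{S5} joins the laps and proves (\ref{intro}) as Theorem~\ref{main}. The application to irrational angles is Theorem~\ref{generic}.

\section{Rational rotations and random maps of the lattice}\label{S2}

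\subsection{Quantization errors of one lap}

We write $\langle u,v\rangle:=\mathrm{Re}(u\bar v)$ and $\be(x):=\mathrm e^{2\pi ix}$. The cell of the quantizer is $Q:=R^{-1}(0)=[-1/2,1/2)^2$, and $\psi(u):=u-R(u)\in Q$. The quantization errors $E_t(x):=\psi(\zeta T^{t-1}(x))$ satisfy
\begin{equation}\label{dev}
 T^t(x)=\zeta^tx-\sum_{j=1}^t\zeta^{t-j}E_j(x).
\end{equation}
As in \cite{V}, the upper frequency $\bF^*(A)$ of a set $A\subset\mZ^2$ is the upper limit of the fraction of its points in lattice rectangles whose two sides tend to infinity. We write $\bF(A)$ if the limit exists. Until Section~\ref{Sgen}, $q$ is a large prime, $\theta=2\pi p/q$ with $0<p<q$, and $N:=q-2$. The next lemma is the finite-horizon form of the theorem in \cite[Section 4.4]{V}.

\begin{lemma}\label{weyl}
For every Jordan measurable set $G\subset Q^N$, the set of those $x$ for which $(E_1(x),\ldots,E_N(x))\in G$ has frequency $\mathrm{mes}\,G$.
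\end{lemma}

\begin{proof}
The number $\zeta$ has degree $N+1$ over $\mQ(i)$. Hence no nontrivial combination of $\bar\zeta,\ldots,\bar\zeta^N$ with Gaussian integer coefficients lies in $\mZ[i]$. By Weyl's criterion, $(\zeta x,\ldots,\zeta^Nx)$ is equidistributed in $(\mC/\mZ[i])^N$ over large rectangles. The relations $E_t=\psi(\zeta^tx-\sum_{j<t}\zeta^{t-j}E_j)$ define a bijection of this torus onto $Q^N$. It is piecewise affine, with finitely many pieces and a unit triangular linear part, so it preserves Jordan measure.
\end{proof}

Let $U_1,U_2,\ldots$ be independent and uniformly distributed on $Q$. The \emph{path} of $y\in\mZ[i]$ is defined by
\begin{equation}\label{path}
 z_0(y):=y,\qquad z_t(y):=R(\zeta z_{t-1}(y)+U_t).
\end{equation}
Note that $z_t(0)=0$. Since $R$ commutes with lattice translations, substituting $E_t(x)$ for $U_t$ gives
\begin{equation}\label{subst}
 z_t(y)=T^t(x+y)-T^t(x).
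\end{equation}
The error $e_t(y):=\psi(\zeta z_{t-1}(y)+U_t)$ of a path is uniform on $Q$ and independent of $U_1,\ldots,U_{t-1}$.

\subsection{Regular angles}

Put $\sigma(n):=\lfloor\exp((\ln n)^{1/5})\rfloor$. Let $\cP_s$ be the set of nonzero polynomials over $\mZ[i]$ of degree at most $s$ which have at most $20\ln s$ nonzero coefficients, each of modulus at most $s^3$.

\begin{definition}
Let $s_0\ge10$. The angle $2\pi p/q$ is called $s_0$-regular if, for all integers $s$ with $s_0\le s\le\sigma(q)$,
\begin{align}
 |P(\zeta)|&\ge\exp(-\ln^4s)&&\text{for all }P\in\cP_s,\label{reg1}\\
 |\zeta^k-1|&\ge s^{-3}&&\text{for all }1\le k\le s.\label{reg2}
\end{align}
\end{definition}
These inequalities then hold for $\bar\zeta$ as well.

\begin{lemma}\label{most}
For large $q$, at most $\eps(s_0)q$ of the angles $2\pi p/q$ fail to be $s_0$-regular, where $\eps(s_0)\to0$ as $s_0\to\infty$.
\end{lemma}

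\begin{proof}
Suppose that one of the inequalities fails at $2\pi p/q$. Its left-hand side has Lipschitz constant at most $s^6$ in $\theta$, and $\ln^4s\le(\ln q)^{4/5}$. So the same inequality, with its right-hand side doubled, fails on the whole arc of length $2\pi/q$ centred at $2\pi p/q$. It suffices to bound the measure of the set where a doubled inequality fails.

Nazarov's form of Tur\'an's lemma \cite{N} states that a polynomial $P$ with $k$ nonzero coefficients $a_j$ satisfies $\sum|a_j|\le(C/|E|)^{k-1}\sup_E|P|$. Here $E$ is any subset of the unit circle of normalized measure $|E|>0$, and $C$ is absolute. Since $\#\cP_s\le\exp(C\ln^2s)$, the measure in question is at most
$$
 C\sum_{s\ge s_0}\big(\exp(C\ln^2s-\tfrac1{20}\ln^3s)+s^{-2}\big),
$$
which is the tail of a convergent series.
\end{proof}

From now on, $s_0$ is fixed, the angle is $s_0$-regular, and $q$ is sufficiently large in terms of $s_0$. The positive constants $c$, $C$, $r_0$, $r_1$, $n_0$, and those implied by $O(\cdot)$, depend only on $s_0$.

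\section{The difference of two paths}\label{S3}

The difference $D_t:=z_t(y')-z_t(y)$ satisfies $D_t=R(\zeta D_{t-1}+e_t(y))$. It is therefore a Markov chain on $\mZ[i]$, absorbed at zero, which we call the \emph{difference chain}. Its transition operator appears in \cite{G1}. If $\zeta D_t=x_1+ix_2$, then the coordinates of $D_{t+1}$ are conditionally independent. The $j$th coordinate is one of the two integers adjacent to $x_j$, with mean $x_j$ and variance $b(x_j)$, where
\begin{equation}\label{b}
 b(x):=\{x\}(1-\{x\})=\frac16-\sum_{k\ne0}\frac{\be(kx)}{2\pi^2k^2}.
\end{equation}
In particular, $M_t:=\zeta^{-t}D_t$ is a martingale with increments bounded by $\sqrt2$.

\subsection{Nondegeneracy}

The variances (\ref{b}) are small when $\zeta D_t$ is close to the lattice. We first show that this cannot last long. The pigeonhole argument below goes back to Pisot; its combination with a bound for algebraic integers near the unit circle follows Konyagin \cite{K}.

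\begin{lemma}\label{ell}
Suppose $r_0\le r\le q^3$ and $0<|D_0|\le r$, and let $m:=\lceil\ln^{100}r\rceil$. Then $\bE\langle h,M_m-M_0\rangle^2\ge1/m$ for every unit vector $h$.
\end{lemma}

\begin{proof}
Put $d:=\lceil10\ln r\rceil$ and $n:=\lceil\ln^{11}r\rceil$.

{\bf Step 1.} We claim that there are no Gaussian integers $x_0,\ldots,x_n$ with $0<|x_0|\le2r$ and $|x_{t+1}-\zeta x_t|<n^{-2}$ for all $t<n$.

Otherwise $|x_t-\zeta^tx_0|<1/n$. For a polynomial $P(X)=\sum a_jX^j$, write $P[x]_t:=\sum a_jx_{t+j}$ and $\|P\|:=\sum|a_j|$. Then
\begin{equation}\label{Px}
 \big|P[x]_t-P(\zeta)\zeta^tx_0\big|\le\|P\|/n,\qquad 0\le t\le n-\deg P.
\end{equation}
Two of the $2^{d+1}$ polynomials of degree at most $d$ with coefficients $0,1$ have values at $\zeta$ within $1/(4r)$ of each other. For their difference $P$, the Gaussian integers $P[x]_t$ have modulus less than one by (\ref{Px}), and so vanish. Thus $(x_t)$ extends to an infinite linear recurrent sequence in $\mZ[i]$. Its minimal polynomial $P_0$ is a monic divisor of $P$ in $\mZ[i][X]$.

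For a root $\omega$ of $P_0$, let $P_\omega:=P_0/(X-\omega)$. Then $P_\omega[x]_t=c_\omega\omega^t$, where $c_\omega$ is an algebraic integer, nonzero by minimality. The roots of $P$ have modulus less than $2$, so
$$
 |c_\omega\omega^t|\le\Lambda:=3^d(2r+1),\qquad 0\le t\le n-d.
$$
The conjugates of $c_\omega$ over $\mQ(i)$ are of the form $c_{\omega'}$, and their product is a nonzero Gaussian integer. Hence $|c_\omega|\ge\Lambda^{-d}$, which gives $|\omega|\le1+Cd^2/n$. This bound holds for all roots of $P_0\overline{P_0}$, and so for all conjugates of $\omega$ over $\mQ$.

By \cite{BM}, a nonzero algebraic integer of degree at most $d$, whose conjugates all have modulus at most $1+(30d^2\ln6d)^{-1}$, is a root of unity. So each $\omega$ is zero or a root of unity of order at most $2d^2$, and (\ref{reg2}) yields $|\zeta-\omega|\ge(2d^2)^{-4}$.

Let $B(X):=l^{-1}\sum_{j<l}(X/\zeta)^j$ with $l:=\lfloor n/d\rfloor$. Then $|B(\omega)|\le2/(l|\zeta-\omega|)\le1/(2d)$. The product $P_1:=\prod_\omega(B-B(\omega))$, taken over the roots of $P_0$ with multiplicities, is a multiple of $P_0$. It satisfies $\deg P_1\le n$, $\|P_1\|\le2$ and $|P_1(\zeta)|\ge1/2$. As $P_1[x]_0=0$, this contradicts (\ref{Px}).

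{\bf Step 2.} The sequence $x_t:=T^t(D_0)$ never vanishes, since $Q$ lies inside the unit disc. Let $t_1<t_2$ be the first two times at which $|x_{t+1}-\zeta x_t|\ge n^{-2}$. By Step 1, $t_2<2n$. The chain follows $(x_t)$ up to time $t_2$ with probability at least $\frac14(1-2n^{-2})^{2n}\ge\frac15$.

From the state $x_{t_j}$, the next increment of $M$ has variance at least $n^{-2}/3$ along one of its principal axes $\zeta^{-t_j-1}$, $i\zeta^{-t_j-1}$. The sine of the angle between the two axes so obtained is at least $|\zeta^{4(t_2-t_1)}-1|/4\ge cn^{-3}$. Hence $h$ has a component of size at least $cn^{-3}$ along one of them. Martingale increments being orthogonal, the required variance is at least $cn^{-8}\ge1/m$.
\end{proof}

\subsection{Equidistribution for most initial differences}

\begin{definition}
A function $\phi=\sum_{\xi\in\mZ[i]\setminus\{0\}}\phi_\xi\,\be(\langle\xi,\cdot\rangle)$ is called $s$-admissible if $\sum|\phi_\xi|\le1$ and $\sum_{|\xi|>s^2}|\phi_\xi|\le1/s$.
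\end{definition}
Given such a function and a complex number $\omega$ with $|\omega|=1$, we put
\begin{equation}\label{H}
 H(D):=\frac1s\sum_{t=0}^{s-1}\omega^t\,\bE_D\,\phi(\zeta D_t),
\end{equation}
where $\bE_D$ refers to the initial state $D_0=D$. Clearly $|H|\le1$.

\begin{lemma}\label{ms}
Let $n_0\le n\le q$, $s:=\sigma(n)$ and $\rho:=\sqrt n\ln n$. Then the sum of $|H(D)|^2$ over the lattice points of any disc of radius $\rho$ is at most $C\rho^2/s$.
\end{lemma}

\begin{proof}
By the triangle inequality, we may take $\phi=\be(\langle\xi,\cdot\rangle)$ with $0<|\xi|\le s^2$. Let $w(x_1+ix_2):=\prod_j(\sin(\pi x_j)/(\pi x_j))^2$. Poisson summation gives
$$
 \bE\,\be(\langle\eta,R(v+U_1)\rangle)=\sum_{\kappa\in\eta+\mZ[i]}w(\kappa)\,\be(\langle\kappa,v\rangle),\qquad \eta,v\in\mC,
$$
and the weights on the right sum to one. Define a dual Markov chain as follows: $\kappa_0:=\xi$, and $\kappa_t$ is chosen in $\bar\zeta\kappa_{t-1}+\mZ[i]$ with probability $w(\kappa_t)$. By iteration,
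$$
 \bE_D\,\phi(\zeta D_t)=\bE\,\be(\langle\bar\zeta\kappa_t,D\rangle).
$$
Majorize the indicator of the disc by a translated dilate of a fixed nonnegative Schwartz function, chosen so that its Fourier transform vanishes outside $|\eta|\le1/\rho$. Poisson summation then bounds the sum in the lemma by
\begin{equation}\label{coll}
 \frac{C\rho^2}{s^2}\sum_{t,t'<s}\bP\big(\mathrm{dist}(\bar\zeta(\kappa_t-\kappa'_{t'}),\mZ[i])\le1/\rho\big),
\end{equation}
where $\kappa'$ is an independent copy of $\kappa$. Call the event in (\ref{coll}) a collision. It suffices to bound its probability by $C/s$ when $t\ne t'$.

At each step, $|\kappa_j|>s^2$ with probability at most $Cs^{-2}$. At a cost of $C/s$, we therefore consider only realizations with $|\kappa_j|,|\kappa_j'|\le s^2$ for all $j<s$. Write $\kappa_t=\sum_{j\le t}\nu_j\bar\zeta^{t-j}$, where $\nu_0:=\xi$ and $\nu_j:=\kappa_j-\bar\zeta\kappa_{j-1}$ are Gaussian integers of modulus at most $2s^2$. Call $j\ge1$ a jump if $\nu_j\ne0$, and let $k:=\lceil6\ln s\rceil$. Note that $2k+1\le20\ln s$ and $2/\rho<\exp(-\ln^4s)$.

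Suppose that $\kappa$ and $\kappa'$ have fewer than $k$ jumps up to the times $t$ and $t'$, respectively. A collision then gives a polynomial in $\cP_s$, with leading coefficient $\pm\xi$, whose value at $\bar\zeta$ has modulus at most $1/\rho$. This contradicts (\ref{reg1}).

Otherwise, by symmetry, assume that $\kappa$ has at least $k$ jumps up to time $t$. Then for some $j\le t$ it has exactly $k$ jumps in $[j,t]$. Fix $j$ and condition on $\kappa'$ and $\kappa_0,\ldots,\kappa_{j-1}$. At most one continuation $\kappa_j,\ldots,\kappa_t$ with $k$ jumps leads to a collision, because the difference of two such continuations would again contradict (\ref{reg1}). This continuation has probability $\prod_{l=j}^tw(\kappa_l)$. A jump at $l$ forces $\max(|\kappa_{l-1}|,|\kappa_l|)\ge1/2$, and $w(\kappa)\le1/2$ for $|\kappa|\ge1/2$. So the product is at most $2^{-(k-1)/2}\le2s^{-2}$. Summation over $j$ completes the proof.
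\end{proof}

\subsection{Equidistribution for all initial differences}

We must now exclude that the chain lingers on the sparse set where $H$ is large. The following lemma is a discrete parabolic Aleksandrov--Bakelman--Pucci inequality, in the spirit of \cite{KT}. Such inequalities were applied to balanced random walks by Lawler \cite{L}. We give a proof because we also need the case where the martingale is not Markov.

\begin{lemma}\label{abp}
Let $(M_t,\cF_t)$ be a complex martingale on a finite probability space, with nonrandom $M_0$ and increments bounded by $2$. Let $\tau\le n$ be a stopping time, where $n\ge3$, and let $m$ be a positive integer. Suppose that on $\{t<\tau\}$,
$$
 \zeta^tM_t\in\mZ[i],\qquad \bE(\langle h,M_{t+m}-M_t\rangle^2\mid\cF_t)\ge1/m\quad\text{for all }|h|=1.
$$
If $f:\mZ[i]\to[0,1]$ and the sum of $f^2$ over every disc of radius $\rho:=\sqrt n\ln n$ is at most $\delta\rho^2$, then
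$$
 \bE\sum_{t<\tau}f(\zeta^tM_t)\le Cm^3\delta^{1/3}n\ln^2n+C.
$$
\end{lemma}

\begin{proof}
By Azuma's inequality, $|M_t-M_0|$ exceeds $\rho$ before time $n$ with probability at most $C/n$. We may therefore decrease $\tau$ so that $|M_t-M_0|\le\rho$ for $t<\tau$.

Fix a residue $t_0\in[0,m)$ and let $t_j:=t_0+jm$. Let $Z_j$ be the martingale $M_{t_j}$ stopped at the first $j$ with $t_j\ge\tau$. It stays in the disc of radius $3m\rho$ about $M_0$. Put
$$
 V_j:=\bE\Big(\sum_{l\ge j,\ t_l<\tau}f(\zeta^{t_l}Z_l)\ \Big|\ \cF_{t_j}\Big),\qquad u:=\max V_0,
$$
and assume $u>0$. The real affine functions $L$ with $0<L<u$ on that disc fill a volume at least $cu^3/(m\rho)^2$ in the coordinates (value at a point, gradient).

For each such $L$, take the largest $j$ for which $V_j>L(Z_j)$ somewhere, and a value $z$ of $Z_j$ at which this happens. Among the atoms of $\cF_{t_j}$ with $Z_j=z$, fix one which maximizes $V_j$; this choice depends only on $(j,z)$. On that atom $V_j>0$, so $t_j<\tau$. Moreover, $L(Z_{j+1})-V_{j+1}\ge0$ everywhere, and the mean of this variable over the atom is
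$$
 L(z)-V_j+f_*<f_*,\qquad f_*:=f(\zeta^{t_j}z).
$$
So if $L'$ is the difference of two functions assigned to the same $(j,z)$, the mean of $|L'(Z_{j+1})|$ over the atom is less than $2f_*$. The martingale property gives $|L'(z)|<2f_*$. The mean of $|L'(Z_{j+1})-L'(z)|$ is at least $|\nabla L'|/(2m^2)$ by the hypothesis, whence $|\nabla L'|\le8m^2f_*$.

The functions assigned to $(j,z)$ thus occupy a volume at most $Cm^4f_*^3$. Summing over $(j,z)$ gives $u^3\le C(m\rho)^2m^4n\delta\rho^2$. It remains to add the bounds for the $m$ residues.
\end{proof}

\begin{lemma}\label{equi}
Let $n_0\le n\le q$ and $|D|\le q^3/2$, let $\phi$ be $\sigma(n)$-admissible, and let $|\omega|=1$. If $\tau$ is the absorption time of the difference chain, then
$$
 \Big|\bE_D\sum_{t<n\wedge\tau}\omega^t\phi(\zeta D_t)\Big|\le n\,\sigma(n)^{-1/3}\ln^C(n+|D|).
$$
\end{lemma}

\begin{proof}
Let $s:=\sigma(n)$. Replacing each term by the average of itself and its $s-1$ successors changes the sum by at most $2s$. By the Markov property, the new sum has expectation $\bE_D\sum_{t<n\wedge\tau}\omega^tH(D_t)$. Apply Lemma~\ref{abp} with $f=|H|$. Its hypotheses are supplied by Lemma~\ref{ms} and by Lemma~\ref{ell} with $r=|D|+2n$.
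\end{proof}

\subsection{Coalescence}

\begin{lemma}\label{hit}
If $\sqrt q\le\ell\le q$ and $|D_0|\le\varrho:=\sqrt\ell/\ln q$, then $\bP(D_\ell=0)\ge c/\ln q$.
\end{lemma}

\begin{proof}
Start the chain at a point of modulus $r\in[r_1,2\varrho]$, where $r_1$ is a large constant. Let $\Delta$ be the increment of $M$ over $n:=\lfloor r^{1/10}\rfloor$ steps, during which absorption is impossible. If $\zeta D_t=x_1+ix_2$, the next increment of $M$ has mean squared modulus $b(x_1)+b(x_2)$, and its complex square has mean $\zeta^{-2t-2}(b(x_1)-b(x_2))$. Applying Lemma~\ref{equi} to the functions $b(x_j)-1/6$, with $\omega=1$ and $\omega=\zeta^{-2}$, we obtain
$$
 \bE\Delta=0,\qquad\bE|\Delta|^2\ge n/4,\qquad|\bE\Delta^2|\le n/\ln^2r,\qquad|\Delta|\le2n.
$$
Consider $g(z):=\ln|z|+\sqrt{\ln|z|}$. At $|z|=r$ its Laplacian equals $-\frac14r^{-2}\ln^{-3/2}r$, and its derivatives of orders two and three are $O(r^{-2})$ and $O(r^{-3})$. Taylor's formula shows that the expected change of $g$ over these $n$ steps is negative.

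Now run the chain from $D_0$ in such stages until its modulus leaves $[r_1,2\varrho]$. (If $|D_0|<r_1$, no stage is needed.) By optional stopping, it leaves outwards with probability at most $g(\varrho)/g(2\varrho)\le1-c/\ln q$. The expected squared modulus grows by at least $n/4$ in a stage of length $n$, and the modulus stays below $3\varrho$. So the expected total duration is at most $36\varrho^2$, and the duration exceeds $\ell/2$ with probability at most $72/\ln^2q$. Hence the chain enters $|D|<r_1$ by time $\ell/2$ with probability at least $c/\ln q$.

Finally, let $0<|D|<r_1$. Applying (\ref{reg1}) to the polynomials $DX^2-2kX+\bar D$ with integers $|k|\le r_1+1$, and to their analogues for $iD$, shows that both coordinates of $\zeta D$ are at distance at least $c$ from $\mZ$. With probability at least $c^2$, both are rounded towards zero, which strictly decreases the integer $|D|^2$. So the chain is absorbed within $r_1^2$ further steps with probability bounded below.
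\end{proof}

\section{A path conditioned on earlier paths}\label{S4}

\subsection{Histories}

Fix an integer $K$ with
\begin{equation}\label{K}
 \ln^5q\le K\le\exp((\ln q)^{1/40}),
\end{equation}
and put $m:=\lfloor\exp((\ln q)^{1/6})\rfloor$ and $n:=\lfloor q^{1/10}\rfloor$. For large $q$, each term of the list
\begin{equation}\label{list}
 K,\quad\sigma(m),\quad m,\quad\sigma(n),\quad n
\end{equation}
exceeds any fixed power of the preceding term.

Divide $Q$ by a grid into squares of side $K^{-10}$, and let $\wh U_t$ be the centre of the square containing $U_t$. We follow a path in the coordinates
\begin{equation}\label{X}
 X_t(y):=\zeta^{-t}z_t(y)-\sum_{j=1}^t\zeta^{-j}\wh U_j.
\end{equation}
The increment $X_t(y)-X_{t-1}(y)=\zeta^{-t}(U_t-\wh U_t-e_t(y))$ has modulus at most one. Given $U_1,\ldots,U_{t-1}$, it has mean zero and covariance matrix $I_2/12+O(K^{-10})$.

\begin{definition}
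A configuration is a pair $(A,y)$, where $y\in\mZ[i]$ and $A\subset\mZ[i]$ is a set of at most $K$ points containing $0$. Its radius is the largest modulus of these points. Its history $\cH_t$ is the $\sigma$-algebra generated by $\wh U_j$ and $z_j(a)$ for $j\le t$ and $a\in A$. We write $\cH:=\cH_N$.
\end{definition}

Given $\cH_{t-1}$, the square $Q$ is cut into rectangles by the grid lines and by the discontinuity lines of the maps $u\mapsto R(\zeta z_{t-1}(a)+u)$, $a\in A$. Passing to $\cH_t$ reveals exactly the rectangle $Q_t$ which contains $U_t$. Hence, \emph{given $\cH$, the variables $U_1,\ldots,U_N$ are independent and uniform on $Q_1,\ldots,Q_N$}. In particular, a function of $U_1,\ldots,U_t$ has the same conditional expectation given $\cH$ as given $\cH_t$.

Let $\tau$ be the first time at which $z_t(y)=z_t(a)$ for some $a\in A$. Put $Y_t:=X_t(y)$ for $t\le\tau$. After time $\tau$, let $Y$ move by steps which are uniform on the four points $(\pm1\pm i)/\sqrt{12}$ and independent of everything else.

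\subsection{The conditional drift}

As for random walks in a space-time random environment \cite{RS}, a conditional central limit theorem will follow once the conditional mean is shown to be small. We estimate it by means of two conditionally independent copies of the path.

\begin{lemma}\label{drift}
For every configuration of radius at most $2q^2$,
$$
 \bE\,|\bE(Y_n-Y_0\mid\cH)|^2\le CK^{-20}n.
$$
\end{lemma}

\begin{proof}
{\bf Step 1.} The variables $d_t:=\bE(Y_t-Y_{t-1}\mid\cH)$ are martingale differences for $(\cH_t)$, so the left-hand side equals $\sum_{t\le n}\bE|d_t|^2$. Write $z_t$, $e_t$ for $z_t(y)$, $e_t(y)$, and let $(z',\tau',Y')$ be a copy of $(z,\tau,Y)$ which is independent of it given $\cH$. The pair can be generated step by step: choose $Q_t$ with probability equal to its area, and then choose $U_t$, $U_t'$ independently and uniformly in $Q_t$.

Let $s:=\sigma(n)$ and $0\le j<s$. Then
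$$
 |d_{t+j+1}|\le|\bE(\bone_{\tau>t}\,e_{t+j+1}\mid\cH)|+\bP(t<\tau\le t+j\mid\cH)+K^{-10}.
$$
In the first term we may condition on $\cH_{t+j+1}$. By Jensen's inequality, its mean square can only increase if we condition on the larger $\sigma$-algebra generated by $\cH_t$ and $U_{t+1},\ldots,U_{t+j+1}$. Expanding the square then produces two paths which start from $z_t$ and $z'_t$ and use the \emph{same} maps. Now
$$
 \bE\langle\psi(U_1),\psi(U_1+x_1+ix_2)\rangle=\tfrac16-\tfrac12(b(x_1)+b(x_2))=:\phi(x_1+ix_2),
$$
and $\phi$ is $s$-admissible. The mean square of the first term is thus at most the expectation of $\bone_{\tau\wedge\tau'>t}\,\bE_{z_t-z'_t}\phi(\zeta D_j)$. Summing over $0\le t<n$ and averaging over $j$ gives
\begin{equation}\label{red}
 \sum_{t\le n}\bE|d_t|^2\le Cs+CK^{-20}n+C\,\bE\sum_{t<n\wedge\tau\wedge\tau'}|H(z_t-z_t')|,
\end{equation}
where $H$ is defined by (\ref{H}) with $\omega=1$.

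{\bf Step 2.} We apply Lemma~\ref{abp} to $M:=Y-Y'$, with the finite filtration generated by the history and the two copies. This is a martingale with increments bounded by $2$, and $\zeta^tM_t=z_t-z_t'$ for $t<\tau\wedge\tau'$. We must check its nondegeneracy.

Let $\eps:=K^{-20}$. Call step $t$ \emph{free} if $\tau<t$, or if each of the two discontinuity lines of $u\mapsto R(\zeta z_{t-1}+u)$ is at distance at least $\eps$ from all parallel lines cutting $Q$. If such a line splits a strip into parts of widths $a,a'\ge\eps$, then the variance of the corresponding coordinate of $z_t$ given $Q_t$ has mean $aa'/(a+a')\ge\eps/2$. Given $Q_t$, the two coordinates are independent, and so are the two copies. Hence, at a free step, the conditional covariance matrix of $M_t-M_{t-1}$ is at least $\eps I_2/2$.

If step $t$ is not free, then one of the difference chains $D=z-z(a)$, $a\in A$, has $D_{t-1}\ne0$ and a coordinate of $\zeta D_{t-1}$ within $\eps$ of a prescribed number modulo one. This number is $0$ or, for $a=0$, a multiple of $K^{-10}$. There are at most $4K^{10}$ such conditions. Majorize the indicator of each by a periodic triangular function of height $2$ and half-width $2\eps$. Its mean is $4\eps$, and half of its centred version is $\sigma(m)$-admissible. By Lemma~\ref{equi} and (\ref{list}), from any state reached by time $n$, the expected number of steps which are not free among the next $m$ is at most
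$$
 CK^{10}m\,(\eps+\sigma(m)^{-1/3}\ln^Cq)\le m/2.
$$
The variance of $M$ over these steps is therefore at least $\eps m/4\ge1$ in every direction. By Lemmas~\ref{ms} and~\ref{abp}, the last term in (\ref{red}) is at most $Cm^3s^{-1/3}n\ln^2n$. In view of (\ref{list}), this proves the lemma.
\end{proof}

\subsection{The conditional probability of coalescence}

Put
$$
 J:=K^2,\qquad\ell:=n\lfloor N/(2Jn)\rfloor,\qquad t_j:=j\ell,\qquad\varrho:=\sqrt\ell/\ln q.
$$
Then $t_J\ge q/3$ and $0\le N-t_{2J}\le\sqrt q$. Also, $q/\varrho^2$ is of order $K^2\ln^2q$, which is $o(K^3)$.

\begin{definition}
A point $a$ is called tame if $|X_t(a)-a|\le10\sqrt q$ for $t=N$ and for at least half of the times $t=t_j$, $J\le j<2J$.
\end{definition}

\begin{lemma}\label{good}
There is a constant $c_1>0$ such that, with probability at least $1-\mathrm e^{-K}$, all configurations $(A,y)$ of radius at most $q^2$ simultaneously have the following properties:
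\begin{itemize}
\item[{\bf (a)}] $\bP(\tau\le N\text{ or $y$ is tame}\mid\cH)\ge1/2$;
\item[{\bf (b)}] if some tame point $a\in A$ satisfies $|y-a|\le20\sqrt q$, then
$$\bP(\tau\le N\mid\cH)\ge c_1/\ln^3q.$$
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $\exp(CK\ln q)$ configurations. By (\ref{K}), it suffices to show that a fixed one fails with probability at most $\exp(-cK^2/\ln^2q)$.

{\bf Step 1.} Let $W_t$ be a planar Brownian motion with covariance matrix $tI_2/12$. Let $g$ be a real function whose derivatives of orders $k\le3$ are $O(\varrho^{-k})$, and let $t\le N$ be a multiple of $n$. We claim that
\begin{equation}\label{clt}
 \bP\big(|\bE(g(Y_t)\mid\cH)-\bE g(y+W_t)|>K^{-3}\big)\le\exp(-K^2).
\end{equation}
Put $g_l(x):=\bE g(x+W_{t-ln})$ and $G_l:=\bE(g_l(Y_{ln})\mid\cH)$ for $0\le l\le t/n$. The variable $G_l$ is $\cH_{ln}$-measurable, and the difference in (\ref{clt}) is $G_{t/n}-G_0$.

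Given the whole past, $\Delta:=Y_{(l+1)n}-Y_{ln}$ is centred, with $|\Delta|\le n$ and covariance matrix $n(I_2/12+O(K^{-10}))$. By Taylor's formula,
$$
 |\bE(G_{l+1}-G_l\mid\cH_{ln})|\le C(K^{-10}n\varrho^{-2}+n^3\varrho^{-3}),
$$
and these bounds sum to $O(K^{-7})$. Furthermore,
$$
 G_{l+1}-G_l=\bE(\langle\nabla g_{l+1}(Y_{ln}),\Delta\rangle\mid\cH)+O(n^2\varrho^{-2})=O(n/\varrho).
$$
The event $\tau\le ln$ contributes nothing to this conditional expectation. The rest is an average, with $\cH_{ln}$-measurable weights, over the configurations reached at time $ln$. Lemma~\ref{drift} applies to each of them, so Jensen's inequality gives
$$
 \bE(|G_{l+1}-G_l|^2\mid\cH_{ln})\le C(K^{-20}n\varrho^{-2}+n^4\varrho^{-4}).
$$
These bounds sum to $O(K^{-17})$. By Freedman's inequality \cite{F}, a martingale with increments bounded by $B$ and total conditional variance at most $V$ deviates by $x$ with probability at most $2\exp(-x^2/(2V+2Bx))$. This proves (\ref{clt}).

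Apply (\ref{clt}) to smooth bumps of radius $\varrho/2$ centred at the lattice points within $31\sqrt q$ of $y$, and to a smooth cutoff between the radii $8\sqrt q$ and $9\sqrt q$ about $y$. Outside an event of probability at most $q^2\exp(-K^2)$, we obtain, for all $J\le j\le2J$,
\begin{align}
 \bP(|Y_{t_j}-x|\le\varrho\mid\cH)&\ge2\alpha\qquad\text{whenever }|x-y|\le30\sqrt q,\label{low}\\
 \bP(|Y_{t_j}-y|>9\sqrt q\mid\cH)&\le1/100,\label{up}
\end{align}
where $\alpha:=c/(J\ln^2q)$. Since $Y=X(y)$ on $[0,N]$ when $\tau>N$, assertion (a) follows from (\ref{up}) and Markov's inequality.

{\bf Step 2.} Fix $a\in A$. For $J\le j<2J$, let $B_j$ be the event $|Y_{t_j}-X_{t_j}(a)|\le\varrho$, and put
$$
 \alpha_j:=\bP(B_j,\ \tau>t_j\mid\cH),\qquad\beta_j:=\bP(B_j,\ t_j<\tau\le t_{j+1}\mid\cH).
$$
These variables are measurable with respect to $\cH_{t_j}$ and $\cH_{t_{j+1}}$, respectively, and $0\le\beta_j\le\alpha_j$. Lemma~\ref{hit} gives $\bE(\beta_j\mid\cH_{t_j})\ge\gamma\alpha_j$ with $\gamma:=c/\ln q$. By Azuma's inequality,
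\begin{equation}\label{az}
 \sum_{j:\ \alpha_j\ge\alpha}(\beta_j/\alpha_j-\gamma)\ge-\gamma J/8
\end{equation}
holds for every $a\in A$, outside an event of probability at most $K\exp(-c\gamma^2J)$.

Assume (\ref{low}) and (\ref{az}), and let $a$ be as in (b). If $\alpha_j\ge\alpha$ for at least $J/4$ indices, then
$$
 \bP(\tau\le N\mid\cH)\ge\sum_j\beta_j\ge\alpha\gamma J/8\ge c/\ln^3q.
$$
Otherwise, since $a$ is tame, at least $J/4$ indices satisfy both $\alpha_j<\alpha$ and $|X_{t_j}(a)-y|\le30\sqrt q$. By (\ref{low}),
\begin{equation}\label{ghost}
 \sum_j\bP(B_j,\ \tau\le t_j\mid\cH)\ge\alpha J/4\ge c/\ln^2q.
\end{equation}
After time $\tau$, however, $Y$ is a random walk whose steps are independent of $\cH$. It lies in a given disc of radius $\varrho$ at time $t_j>\tau$ with probability at most $C\varrho^2/(t_j-\tau)$. So the left-hand side of (\ref{ghost}) is at most
$$
 (1+C\varrho^2\ell^{-1}\ln J)\,\bP(\tau\le N\mid\cH)\le2\,\bP(\tau\le N\mid\cH).
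$$
Assertion (b) follows in both cases.
\end{proof}

\section{Eventual periodicity of trajectories}\label{S5}

\subsection{Rational angles}

\begin{theorem}\label{main}
Fix $s_0\ge10$. Suppose $q$ is a sufficiently large prime, the angle $\theta=2\pi p/q$ is $s_0$-regular, and the integer $K$ satisfies $\ln^5q\le K\le\exp((\ln q)^{1/40})$. Then the rounded-off rotation (\ref{T}) satisfies
\begin{equation}\label{mainb}
 \bF^*\{x\in\mZ^2:\ \cN(x)>Kq\}\le\exp(-K/\ln^4q).
\end{equation}
In particular, (\ref{intro}) holds for all but $o(q)$ values of $p$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We first decouple the end of a lap from its first $N$ steps. For $x\in\mZ[i]$, put $y_k:=T^{kq}(x)-x$ and $v:=y_1$, and take $U_t=E_t(x)$ for $t\le N$. By (\ref{subst}),
\begin{equation}\label{laps}
 y_0=0,\qquad y_{k+1}=\Gamma(z_N(y_k)),
\end{equation}
where
\begin{equation}\label{Gam}
 \Gamma(z):=v+R(\zeta R(\zeta z+u)+u')
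\end{equation}
with $u=E_{q-1}(x)$ and $u'=E_q(x)$. Since $\zeta^q=1$, the relation (\ref{dev}) gives $|v|\le q$ and $|v+S|\le2$, where $S:=\sum_{t\le N}\zeta^{-t}U_t$.

Call any map (\ref{Gam}) with $u,u'\in Q$, $v\in\mZ[i]$ and $|v|\le q$, restricted to $|z|\le q^2$, a \emph{closing map}. Each of the four coordinates of $u,u'$ matters only through its position among $O(q^4)$ thresholds, so there are at most $Cq^{18}$ closing maps. Every closing map satisfies
\begin{equation}\label{Gam2}
 |\Gamma(z)-\zeta^{-N}z-v|\le3.
\end{equation}
Hence (\ref{laps}) gives $|y_k|\le3kq$, and the first $K$ laps stay in its domain.

Let $\wh S:=\sum_{t\le N}\zeta^{-t}\wh U_t$. For a fixed closing map $\Gamma$, define $y_k$ by (\ref{laps}) as a function of $U_1,\ldots,U_N$. Let $\Omega_\Gamma\subset Q^N$ be the event that $|v+\wh S|\le2\sqrt q$, the conclusion of Lemma~\ref{good} holds, and $z_N(y_0),\ldots,z_N(y_{K-1})$ are distinct.

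If $\cN(x)>Kq$, the points $T^{kq}(x)$ with $0\le k\le K$ are distinct. Therefore $(E_1(x),\ldots,E_N(x))$ lies in some $\Omega_\Gamma$, or in the exceptional event of Lemma~\ref{good}, or in $\{|S-\wh S|>\sqrt q\}$. All these sets are Jordan measurable. The last has measure at most $4\exp(-cK^{20})$ by Hoeffding's inequality. By Lemma~\ref{weyl},
\begin{equation}\label{union}
 \bF^*\{\cN>Kq\}\le2\mathrm e^{-K}+Cq^{18}\max_\Gamma\bP(\Omega_\Gamma).
\end{equation}

{\bf Step 2.} Fix $\Gamma$ and reveal the laps one at a time. For $k\ge1$, let $\cG_k$ be generated by $\wh U_1,\ldots,\wh U_N$ and the paths of $y_0,\ldots,y_{k-1}$ up to time $N$. On an atom of $\cG_k$, the configuration $(\{y_0,\ldots,y_{k-1}\},y_k)$ is constant. Because $\Gamma$ is nonrandom, this atom is also an atom of the history $\cH$ of that configuration. The conditional probabilities in Lemma~\ref{good} are thus those of the next lap given $\cG_k$.

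Let $\Omega_k\in\cG_k$ be the event that $|v+\wh S|\le2\sqrt q$, the points $z_N(y_0),\ldots,z_N(y_{k-1})$ are distinct, and the first $k$ of these configurations have properties (a) and (b). These events decrease, and $\Omega_\Gamma\subset\Omega_K$.

Let $k\le K-2$ and condition on an atom in $\Omega_k$. By (a), with probability at least $1/2$, either $\Omega_{k+1}$ fails or $y_k$ is tame. In the latter case, (\ref{X}) and (\ref{Gam2}) give
$$
 |y_{k+1}-y_k|\le|X_N(y_k)-y_k|+|v+\wh S|+3\le20\sqrt q.
$$
If $\Omega_{k+1}$ also holds, then (b) shows that the path of $y_{k+1}$ merges with an earlier one with conditional probability at least $c_1/\ln^3q$. In that event $\Omega_{k+2}$ fails. Hence
$$
 \bP(\Omega_{k+2})\le\Big(1-\frac{c_1}{2\ln^3q}\Big)\bP(\Omega_k),
$$
and $\bP(\Omega_\Gamma)\le\exp(-cK/\ln^3q)$. As $K\ge\ln^5q$, substitution into (\ref{union}) proves (\ref{mainb}).

For the last assertion, take $K=\lceil\ln^6q\rceil$ and apply Lemma~\ref{most} with arbitrarily large $s_0$.
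\end{proof}

The time scale in Theorem~\ref{main} is sharp up to the logarithmic factor. Indeed, if $T^k(y)=y$ with $0<k<q$, then $|\zeta^k-1|\,|y|\le k$ by (\ref{dev}). So $\cN(x)\ge q$ for all but finitely many $x$.

The theorem also holds, with the same proof, for the maps $x\mapsto R(\zeta x+a)$ with any $a\in\mC$. These include the rounding down considered in \cite{HP}. One takes $E_t(x):=\psi(\zeta T^{t-1}(x)+a)$, and the shift drops out of $v$ because $\sum_{t=1}^q\zeta^{-t}=0$.

\subsection{An application to generic irrational angles}\label{Sgen}

\begin{theorem}\label{generic}
Let $\lambda(r)$ be a function which tends to infinity, however slowly. There is a dense $G_\delta$ set of angles $\theta$, all with $\mathrm e^{i\theta}$ transcendental, for which
$$
 \limsup_{r\to\infty}\frac{\#\{x\in\{-r,\ldots,r\}^2:\ \cN(x)\le\lambda(r)\}}{(2r+1)^2}=1.
$$
For these angles, the points with eventually periodic trajectories have upper density one and upper frequency one.
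\end{theorem}

\begin{proof}
Let $\Theta_k$ be the interior of the set of angles for which the above ratio exceeds $1-1/k$ for some $r\ge k$. We show that $\Theta_k$ meets any given arc.

By Lemma~\ref{most}, there is $s_0$ such that the arc contains an $s_0$-regular angle $2\pi p/q$ for every large prime $q$. Choose $q$ so large that (\ref{intro}) holds with $q^{-\ln q}<1/k$. The ratio at this angle then exceeds $1-1/k$ for all large $r$; fix one such $r\ge k$.

No coordinate of any $\zeta x$ with $x\in\mZ[i]$ belongs to $\frac12+\mZ$, since otherwise $\zeta$ would have degree at most two over $\mQ(i)$. Hence the finitely many finite trajectories counted by the ratio are unchanged by a small perturbation of the angle, and $2\pi p/q\in\Theta_k$.

By Baire's theorem, $\bigcap_k\Theta_k$ is a dense $G_\delta$ set. It remains so after removal of the countably many angles with $\mathrm e^{i\theta}$ algebraic.
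\end{proof}

The rotations in Theorem~\ref{generic} are iteratively nonresonant, so the functional central limit theorem of \cite{V} applies to them. Their trajectories diffuse over any fixed number of steps when averaged over the whole lattice. Yet in a sequence of arbitrarily large squares, all but a vanishing fraction of the trajectories end in cycles.

\begin{thebibliography}{99}
\bibitem{ABPS} S.~Akiyama, H.~Brunotte, A.~Peth\H o and W.~Steiner, Periodicity of certain piecewise affine planar maps, \emph{Tsukuba J. Math.} 32 (2008), 197--251.
\bibitem{AP} S.~Akiyama and A.~Peth\H o, Discretized rotation has infinitely many periodic orbits, \emph{Nonlinearity} 26 (2013), 871--880.
\bibitem{B} C.~Baier, F.~Funke, S.~Jantsch, T.~Karimov, E.~Lefaucheux, J.~Ouaknine, A.~Pouly, D.~Purser and M.~A.~Whiteland, Reachability in dynamical systems with rounding, arXiv:2009.13353.
\bibitem{BM} P.~E.~Blanksby and H.~L.~Montgomery, Algebraic integers near the unit circle, \emph{Acta Arith.} 18 (1971), 355--369.
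\bibitem{F} D.~A.~Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{G1} P.-A.~Guih\'eneuf, Discretizations of isometries, arXiv:1510.00722.
\bibitem{G2} P.-A.~Guih\'eneuf, Degree of recurrence of generic diffeomorphisms, \emph{Discrete Analysis} (2019), no.~1.
\bibitem{HP} C.~Hannusch and A.~Peth\H o, Rotation on the digital plane, arXiv:2109.01828.
\bibitem{K} S.~V.~Konyagin, Estimates for Gaussian sums and Waring's problem modulo a prime, \emph{Proc. Steklov Inst. Math.} 198 (1994), 105--117.
\bibitem{KLV} K.~L.~Kouptsov, J.~H.~Lowenstein and F.~Vivaldi, Quadratic rational rotations of the torus and dual lattice maps, \emph{Nonlinearity} 15 (2002), 1795--1842.
\bibitem{KKPV} V.~Kozyakin, N.~Kuznetsov, A.~Pokrovskii and I.~Vladimirov, Some problems in analysis of discretizations of continuous dynamical systems, \emph{Nonlinear Anal.} 30 (1997), 767--778.
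\bibitem{KT} H.-J.~Kuo and N.~S.~Trudinger, Evolving monotone difference operators on general space-time meshes, \emph{Duke Math. J.} 91 (1998), 587--607.
\bibitem{L} G.~F.~Lawler, Weak convergence of a random walk in a random environment, \emph{Comm. Math. Phys.} 87 (1982), 81--87.
\bibitem{N} F.~L.~Nazarov, Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type, \emph{St. Petersburg Math. J.} 5 (1994), 663--717.
\bibitem{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen, An almost sure invariance principle for random walks in a space-time random environment, \emph{Probab. Theory Related Fields} 133 (2005), 299--314.
\bibitem{V} I.~G.~Vladimirov, Quantized linear systems on integer lattices: a frequency-based approach, arXiv:1501.04237.
\end{thebibliography}
\end{document}
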